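\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Scal}{\operatorname{Scal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Complete metrics on $\R^3$ without proper minimal planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
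We prove that $\R^3$ carries a complete, conformally flat metric of infinite
volume and scalar curvature at least one which admits no properly immersed
minimal plane, and in fact no noncompact properly immersed minimal surface of
finite genus. For proper planes, this answers in the negative an existence
question raised by Chodosh and Ketover. Complete metrics without such surfaces
exist on the complement of a point in any closed Riemannian manifold of
dimension at least three, within the given conformal class.

\vspace{.2cm}\noindent{\it 2020 Mathematics Subject Classification.}
Primary 53A10; Secondary 53C42, 58E20.
\end{abstract}

\section{Introduction.}

In 1981, Bangert~\cite{ba} proved that every complete metric on $\R^2$ has a
complete geodesic which escapes to infinity. The corresponding problem one
dimension higher asks whether every complete metric on $\R^3$ has a proper
minimal plane. Chodosh and Ketover~\cite{ck} pointed out that, for a general
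complete metric of infinite volume on $\R^3$, it is unknown whether there is an
unbounded minimal plane, or even an unbounded minimal surface of some other
topology. They found a properly embedded minimal plane through each point when
the metric is asymptotically flat, or asymptotic to a round cone, and has no
closed minimal surfaces. In the asymptotically flat case, Mazet and
Rosenberg~\cite{mr} prescribed the tangent plane as well, or else three points.
They also asked which complete three-manifolds contain properly embedded minimal
planes, and observed that the product of a closed surface with $\R$ contains
none. On $\R^3$, the nonexistence results known to us require an additional
hypothesis on the surface. For instance, certain asymptotically conical metrics
have no unbounded minimal surfaces of finite index~\cite{cev}, and manifolds
which are thick at infinity~\cite{so} have no complete open\footnote{By an
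{\it open} surface we mean a connected noncompact surface with empty boundary.
Surfaces are not assumed to be orientable.} ones of finite area.

Here we show that proper minimal planes need not exist. The surfaces that we
exclude may have self-intersections, and no assumption is made on their area,
their index or their number of ends.

\begin{theorem}\label{th}
Let $(\Wb,g_0)$ be a closed connected Riemannian manifold of dimension
$n\geq3$, let $p\in\Wb$ and let $W=\Wb-\{p\}$. Fix a point $o\in W$ and any
function $\Gamma\colon(0,\infty)\to(0,\infty)$. There exists a complete metric
$g$ on $W$, conformal to $g_0$ and of infinite volume, such that:
\begin{enumerate}
\item $(W,g)$ admits no properly immersed open minimal surface of finite genus.
\item There are radii $R_j\to\infty$ such that, for every proper minimal
immersion of an open surface in $(W,g)$, the preimage of the geodesic ball of
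center $o$ and radius $R_j$ has genus greater than $\Gamma(R_j)$ for all
large $j$.
\item If $g_0$ has positive scalar curvature, then the scalar curvature of $g$
has a positive lower bound.
\end{enumerate}
In particular, $\R^3$ has a complete metric, conformal to the Euclidean one, of
infinite volume and with $\Scal\geq1$, which admits no properly immersed minimal
plane.
\end{theorem}

As in the theorems of~\cite{ck,mr}, all the noncompact surfaces considered here
are proper. For surfaces of arbitrary topology we do not settle the question;
item 2 says only that their genus can be forced to grow faster than any function
given in advance.

The plan of the proof resembles the construction of Calabi-Yau domains by
Mart\'in and Meeks~\cite{mm}. They delete a thin set from a three-manifold. By a
theorem of Harvey and Lawson~\cite{hl}, an annular end of bounded mean curvature
which accumulates on the thin set, or at a single boundary point, has finite
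area. The Gauss-Bonnet formula turns finite area into a bound on total
curvature, which leads to a contradiction. Moreover, their obstacles are placed
at a sequence of scales converging to the boundary, so that each surface is
defeated by the obstacles which lie far enough out. These three steps have
analogues in our complete manifold. The thin set is the point $p$, and the obstacles are
long thin tubes, nested at $p$, which push this point to infinity without
destroying the Harvey-Lawson estimate. The contradiction comes from the fact
that, generically, no closed minimal surface passes through $p$. For unbranched
surfaces, this fact is a case of White's transversality theorem~\cite{wh2}; see
also Moore's bumpy metric theorem~\cite{mo} for branched ones. We need it for
branched surfaces and for conformal perturbations supported away from $p$, and we
prove this version in Section~\ref{sec:gen}.

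\section{Notation and the description of the metrics.}

Multiplying $g_0$ by a constant does not affect Theorem~\ref{th}. So we may
assume that the injectivity radius at $p$ is greater than $2$ and that the
distance $r$ to $p$ satisfies, in the operator norm,
\begin{equation}\label{hess}
\left|\Hess(r^2/2)-g_0\right|\leq\frac{r^2}{4n}\qquad\text{where } r\leq1 .
\end{equation}
The following conventions are in force throughout.

\begin{enumerate}
\item We redefine $r$ outside the closed unit ball around $p$, in such a way that
$r>1$ there and $r^2$ is smooth on $\Wb$.
\item $O=\{r>1\}$, and $W(s)$ is the compact set $\{r\geq s\}$, for $s>0$.
\item $X$ is the $g_0$-gradient of $r^2/2$.
\item For $\de>0$, $y_\de=(r^2+\de^2)^{-1/4}$.
\item $\Div_TX$ is the trace of $\nabla X$ on a tangent two-plane $T$. Along an
immersed surface $M$ we write $\Div_MX$, and $A$ is the second fundamental form.
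\item A compact surface $S$ with $c$ components and $b$ boundary curves has genus
$c-\frac12(b+\chi(S))$. For a subset $E$ of a surface, $\gen(E)$ is the supremum
of the genera of the compact subsurfaces contained in $E$.
\item For a proper immersion $f\colon M\to W$, we regard $r$ as a function on $M$
and set $M(s)=f^{-1}(W(s))$. We let $\Lambda(f)$ be the area of $M(\frac12)$ in
the metric under consideration. It is finite because $f$ is proper.
\end{enumerate}

\begin{definition}{\rm
A {\bf closed minimal surface} is a smooth, nonconstant, weakly conformal
harmonic map $u\colon\Sigma\to\Wb$, where $\Sigma$ is a closed connected surface
with a conformal structure. It is {\bf simple} if the points $z\in\Sigma$ such
that $du_z$ is injective and $u^{-1}(u(z))=\{z\}$ are dense.}
\end{definition}

Our conformal factor has two parts. One creates the end and the other is a small
perturbation on $O$. Both involve a constant $\kappa\in(0,1)$, which is fixed in
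Lemma~\ref{lem:metric}.

\begin{definition}{\rm
A {\bf profile} is a function $v=1+\sum_i\ve_i\,y_{\de_i}$ on $W$, where the sum
is finite (possibly empty) or countable, $\ve_i,\de_i>0$ and
$\sum_i\ve_i\leq\kappa$. It is {\bf elementary} if the sum is finite and all the
$\ve_i,\de_i$ are rational. A profile $v$ is an {\bf $\eta$-extension} of an
elementary profile $w$ if it is obtained from $w$ by adding terms whose
coefficients $\ve_i$ have sum at most $\eta$.}
\end{definition}

There are countably many elementary profiles, and each of them is smooth on
$\Wb$. We have $y_\de\leq r^{-1/2}$, and the derivatives of $y_\de$ on $W(s)$ are
bounded independently of $\de$. Hence all profiles are smooth on $W$, and an
$\eta$-extension $v$ of $w$ satisfies
\begin{equation}\label{ext}
0\leq v-w\leq\eta\,r^{-1/2},\qquad \|v-w\|_{C^l(W(s))}\leq C(l,s)\,\eta .
\end{equation}

Next choose functions $h_1,h_2,\ldots\in C_c^\infty(O)$ whose span is dense in
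$C_c^\infty(O)$ for the $C^1$-norm, scaled so that
$\|h_i\|_{C^{i+1}}\leq2^{-i}\kappa$. Give $Q=[-1,1]^{\N}$ the product topology
and the product of the normalized Lebesgue measures. For $t\in Q$ and a profile
$v$, define
$$\phi_t=\sum_{i=1}^\infty t_ih_i,\qquad g(t,v)=e^{2\phi_t}\,v^4\,g_0 .$$
The map $t\mapsto\phi_t$ is continuous from $Q$ to $C^\infty(\Wb)$, and $\phi_t$
vanishes on $\{r\leq1\}$. The metric in Theorem~\ref{th} will be one of the
$g(t,v)$. The next lemma records the two properties that they all share.

\begin{lemma}\label{lem:metric}
If $\kappa$ is small enough, then every metric $g=g(t,v)$ satisfies:
\begin{enumerate}
\item For every two-plane $T$ at a point of $\{0<r\leq1\}$,
\begin{equation}\label{div}
\Div_TX\ \geq\ 2-\frac{r^2}{2}+\frac{4X(v)}{v}\ \geq\ \frac1v .
\end{equation}
If $v$ is elementary, this also holds at $p$.
\item If $\Scal_{g_0}>0$, then $\inf_W\Scal_g>0$.
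\end{enumerate}
\end{lemma}

\begin{proof}
On $\{r\leq1\}$ we have $g=v^4g_0$, so $\Div_TX$ is the sum of its value for
$g_0$ and of $4X(v)/v$. With (\ref{hess}), this gives the first inequality. In
the rest of the proof, derivatives and norms refer to $g_0$. For $y=y_\de$,
$$\nabla y=-\tfrac12y^5X,\qquad
\Delta y=-\tfrac12y^5\Div X+\tfrac54r^2y^9,\qquad r^2y^4\leq1 .$$
Thus $X(y)\geq-y/2$, and so $4X(v)/v\geq-2+2/v$. Also $v\leq2r^{-1/2}$, whence
$r^2/2\leq1/v$. This proves item 1.

Let $a=\min\Scal_{g_0}>0$. If $\kappa$ is small, then by (\ref{ext}) $g$ is
$C^2$-close to $g_0$ on $W(1)$, and so $\Scal_g\geq a/2$ there. On
$\{0<r\leq1\}$,
$$v^5\Scal_g=v\Scal_{g_0}-4(n-1)\left[\Delta v+(n-3)\frac{|\nabla v|^2}{v}\right].$$
Write $y_i=y_{\de_i}$. By the Cauchy-Schwarz inequality,
$|\nabla v|^2/v\leq\sum\ve_i|\nabla y_i|^2/y_i\leq\frac14\sum\ve_iy_i^5$. Since
$\Div X\geq n-\frac14$ by (\ref{hess}), the bracket is at most
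$$\left(-\frac n2+\frac18+\frac54+\frac{n-3}4\right)\sum\ve_iy_i^5
\leq-\frac18\sum\ve_iy_i^5 .$$
Hence $v^5\Scal_g\geq a+\sum\ve_iy_i^5$. As $\sum\ve_i\leq1$, Jensen's inequality
gives $v^5\leq16\,(1+\sum\ve_iy_i^5)$. Therefore $\Scal_g\geq\min\{a,1\}/16$ on
this region.
\end{proof}

\section{Limits of proper surfaces close up at $p$.}\label{sec:lim}

For the whole of this section we fix $t\in Q$, an elementary profile $w$ and
numbers $\Lambda,\gamma>0$. We let $g_*=g(t,w)$, which is a smooth metric on
$\Wb$. We suppose that for each $k\in\N$ we are given:
\begin{enumerate}
\item A number $\eta_k>0$, with $\eta_k\to0$, and an $\eta_k$-extension $v_k$ of
$w$.
\item A proper immersion $f_k\colon M_k\to W$ of an open surface, minimal for
$g_k=g(t,v_k)$, with $\Lambda(f_k)\leq\Lambda$ and $\gen(M_k(\eta_k))\leq\gamma$.
\end{enumerate}
By (\ref{ext}), $g_k\to g_*$ smoothly on each $W(s)$. The letter $C$ denotes
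positive constants which depend on $\Wb,g_0,t,w,\Lambda,\gamma$, but not on $k$
or on the radius $s$ appearing below.

We begin with a weighted form of the Harvey-Lawson area estimate~\cite{hl}.

\begin{lemma}\label{lem:hl}
Let $f\colon M\to(W,g(t,v))$ be a proper minimal immersion of an open surface,
where $v$ is any profile. Let $\psi$ be a smooth nonincreasing function on
$[0,1]$ which is constant near $0$ and vanishes near $1$. Then
\begin{equation}\label{hl}
\int_{\{r<1\}}\psi(r)\Div_MX\ \leq\ \int_{\{r<1\}}r\,|\psi'(r)| .
\end{equation}
Consequently $\int_{\{r<1/2\}}v^{-1}\leq3\Lambda(f)$, and $r$ takes every value
in $(0,\frac12]$ on $M$.
\end{lemma}

\begin{proof}
Let $\beta\colon[0,1]\to[0,1]$ be smooth, nondecreasing and zero near $0$. The
field $\beta(r)\psi(r)X$, extended by zero, has compact support on $M$, so
$$0=\int_M\beta\psi\Div_MX+(\beta'\psi+\beta\psi')\,dr(X^\top).$$
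The tangential projection is the same for $g(t,v)$ and for $g_0$, so
$0\leq dr(X^\top)\leq r$. Discard the nonnegative term which contains $\beta'$
and let $\beta$ increase to $1$ on $(0,1]$. Since $\Div_MX>0$, monotone
convergence gives (\ref{hl}).

Taking $\psi=1$ on $[0,\frac12]$ and $|\psi'|\leq3$, we obtain the second
inequality from (\ref{div}). It forces $\Lambda(f)>0$, so $r\geq\frac12$
somewhere on $M$. On the other hand $\inf_Mr=0$, because $M$ is noncompact and
$f$ is proper. The last assertion follows since $M$ is connected.
\end{proof}

\begin{lemma}\label{lem:area}
There is an $s_0\in(0,\frac14)$ such that, for each $s\in(0,s_0)$ and all $k$
large depending on $s$,
$$\Area(M_k(s))\leq C,\qquad \Area(M_k\cap\{s\leq r\leq2s\})\leq Cs^2 .$$
\end{lemma}

\begin{proof}
For $k$ large, $v_k\leq1+\max w$ on $W(s)$, so the first bound follows from
Lemma~\ref{lem:hl}.

Since $w$ is elementary, $|X(w)|\leq Cr^2$. By the first inequality in
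(\ref{div}) and by (\ref{ext}), there is an $s_1\in(0,\frac12)$ such that, for
each $s>0$ and all large $k$,
\begin{equation}\label{div2}
\Div_{M_k}X\geq2-r\geq1\qquad\text{on }\{s\leq r\leq s_1\}.
\end{equation}
Let $s<s_0=s_1/6$. Fix a smooth nonincreasing function $\theta$, independent of
$s$, which equals $1$ on $[0,s_1/2]$ and $0$ on $[s_1,1]$. Choose a smooth
function $\ell$ on $[0,1]$ with $\ell(r)\geq r$ and $0\leq\ell'\leq1$, which is
constant on $[0,2s]$ and equals $r$ for $r\geq3s$. Set
$\psi=\theta\,\ell^{-2}e^{\ell}$. This function is nonincreasing. On $[0,2s]$ it
is a constant which is at least $(3s)^{-2}$. On $[2s,s_1/2]$,
$$r|\psi'|=\frac{r\ell'}{\ell}\,(2-\ell)\,\psi\leq(2-r)\,\psi ,$$
and on $[s_1/2,1]$ we have $|\psi'|\leq C$. By (\ref{div2}), the region
$\{2s<r<s_1/2\}$ contributes at least as much to the left side of (\ref{hl}) as
to the right side. Therefore
$$(3s)^{-2}\Area(M_k\cap\{s\leq r\leq2s\})\leq C\Area(M_k(s_1/2))\leq C ,$$
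which is the second bound.
\end{proof}

The proof of the next lemma is Ilmanen's localization of the Gauss-Bonnet
formula~\cite{il}. It is the only place where the genus enters.

\begin{lemma}\label{lem:curv}
For each $s\in(0,s_0)$ and all $k$ large depending on $s$, we have
$\int_{M_k(2s)}|A|^2\leq C$.
\end{lemma}

\begin{proof}
Take $k$ so large that $\eta_k<s$ and $g_k$ is $C^2$-close to $g_*$ on $W(s)$.
Then the sectional curvatures of $g_k$ on $W(s)$ are bounded by $C$. On the shell
$\{s\leq r\leq2s\}$, in $g_0$-normal coordinates at $p$, the metric $g_k$ is
uniformly equivalent to the Euclidean metric and its Christoffel symbols are
bounded by $C$. In particular $|\nabla r|\leq C$ and $|\Hess r|\leq C/s$ there.

Let $\sigma\in(s,2s)$ be a regular value of $r$ on $M_k$, and let $\nabla^\top r$
be the gradient of $r$ on $M_k$. Let $e$ be a unit tangent vector of
$\partial M_k(\sigma)$. The curvature vector of this curve in $(W,g_k)$ is
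$$\vec k=k_g\frac{\nabla^\top r}{|\nabla^\top r|}+A(e,e),$$
where $k_g$ is its geodesic curvature in $M_k$. Differentiating the identity
$r=\sigma$ twice along the curve gives
$$0=\Hess r(e,e)+k_g|\nabla^\top r|+\langle\nabla r,A(e,e)\rangle ,$$
and therefore
$$1+|\vec k|\leq C\,\frac{|A|+s^{-1}}{|\nabla^\top r|}.$$
The Euclidean curvature of the curve in our coordinates is at most
$C(1+|\vec k|)$. By Fenchel's theorem, each closed curve has total Euclidean
curvature at least $2\pi$. So the number $b$ of boundary curves of $M_k(\sigma)$
is at most $C\int_{\partial M_k(\sigma)}(1+|\vec k|)$.

Now $-\chi(M_k(\sigma))\leq2\gamma+b$, and the Gaussian curvature of $M_k$ is the
ambient sectional curvature minus $\frac12|A|^2$. The Gauss-Bonnet formula and
Lemma~\ref{lem:area} give
$$\int_{M_k(\sigma)}|A|^2\leq
C+C\int_{\partial M_k(\sigma)}\frac{|A|+s^{-1}}{|\nabla^\top r|}.$$
Multiply by $2(\sigma-s)/s^2$ and integrate over $\sigma\in(s,2s)$. If
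$\theta=\min\{1,(r-s)/s\}$ on $M_k(s)$, then the coarea formula yields
\begin{align*}
\int_{M_k(s)}\theta^2|A|^2
&\leq C+\frac Cs\int_{\{s\leq r\leq2s\}}\theta\left(|A|+s^{-1}\right)\\
&\leq C+\frac12\int_{M_k(s)}\theta^2|A|^2
+\frac C{s^2}\Area(M_k\cap\{s\leq r\leq2s\}).
\end{align*}
The last term is bounded by Lemma~\ref{lem:area}, and $\theta=1$ on $M_k(2s)$.
\end{proof}

We pass to the limit in the manner of Choi and Schoen~\cite{cs},
Anderson~\cite{an} and White~\cite{wh1}. Three standard facts are needed.

\begin{enumerate}
\item[(a)] {\it Small total curvature.} For each $a>0$ there is an $\ve(a)>0$,
depending only on $a$ and $n$, with this property. Give the unit ball of $\R^n$
a metric within $\ve(a)$ of the Euclidean one in $C^4$. If a minimal surface is
properly immersed in the ball and $\int|A|^2<\ve(a)$, then $|A|\leq a$ on
$\{|x|\leq\frac12\}$. The usual proof of this estimate of~\cite{cs} works in any
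codimension. Namely, if the conclusion fails, rescale at a maximum of
$(\frac34-|x|)|A|$ so that $|A|=1$ at that point. Then $|A|\leq2$ on a ball of
radius $a/8$, and Schauder estimates bound $\nabla A$ near the point. This bounds
$\int|A|^2$ from below.
\item[(b)] {\it Unique continuation}~\cite{ar}. Let $P$ be a scalar second order
elliptic operator with smooth real coefficients on a connected domain. A smooth
vector-valued function $F$ with $|PF|\leq C(|F|+|\nabla F|)$ which vanishes on an
open set is zero. This applies to the difference of two minimal graphs. Hence, if
two embedded minimal surfaces, closed in an open set $U$, have the same germ at
points converging to $x\in U$, then they have the same germ at $x$.
\item[(c)] {\it Removable singularities}~\cite[Theorem 3.6]{su}. A harmonic map
of finite energy from a punctured disk to a closed Riemannian manifold extends
smoothly across the puncture.
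\end{enumerate}

\begin{lemma}\label{lem:limit}
There is a simple closed minimal surface in $(\Wb,g_*)$ which passes through $p$.
\end{lemma}

\begin{proof}
After passing to a subsequence, the compact sets $f_k(M_k)\cup\{p\}$ converge in
the Hausdorff distance to a set $L$. By Lemmas~\ref{lem:area} and~\ref{lem:curv},
we may also assume that the images under $f_k$ of the measures $dA$ and
$|A|^2dA$ converge weakly on $W$ to finite measures. Let $S$ be the finite set
consisting of $p$ and of the atoms of the second measure which have mass at least
$\ve(1)$. By Lemma~\ref{lem:hl}, $L$ meets every sphere $\{r=\sigma\}$ with
$0<\sigma\leq\frac12$. Thus $p$ lies in the closure of $L-S$.

\smallskip\noindent{\bf Step 1: the limit away from $S$.}
Let $x\in L-S$. By (a), the curvature of $M_k$ is uniformly bounded near $x$, and
so is its area. Hence the part of $M_k$ near $x$ consists of a bounded number of
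graphs with bounded derivatives. It follows that $x$ has a neighborhood $U$ such
that $L\cap U=D_1\cup\dots\cup D_m$, where the $D_i$ are embedded $g_*$-minimal
surfaces, closed in $U$, which are smooth limits of disjoint pieces of $M_k$
along a subsequence. We shrink $U$ and discard repetitions. By (b), we may then
assume that no two of the $D_i$ have the same germ at any point. In particular,
$D_i\cap D_j$ is closed and nowhere dense in $D_i$ when $i\neq j$.

Let $\Sigma'$ be the set of all germs of embedded minimal surfaces contained in
$L-S$, and let $u$ send a germ to its base point. Suppose $D$ is such a surface
and $x'\in D\cap U$. Every neighborhood of $x'$ in $D$ has an open subset
contained in one of the finitely many closed sets $D_i$. So, by (b), the germ of
$D$ at $x'$ is the germ of some $D_i$. Thus $u^{-1}(U)$ is the disjoint union of
the $D_i$. These charts make $\Sigma'$ a smooth surface, possibly disconnected,
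and $u\colon\Sigma'\to\Wb-S$ a proper minimal immersion with image $L-S$. The
points $z$ with $u^{-1}(u(z))=\{z\}$ are dense in $\Sigma'$. The area and the
total curvature of $\Sigma'$ are finite, being bounded by the masses of the two
limit measures.

\smallskip\noindent{\bf Step 2: the points of $S$.}
Let $q\in S$, and let $d$ be the $g_*$-distance to $q$. Apply (a) in balls of
radius comparable to $d$. Since the total curvature is finite, $d\,|A|\to0$ on
$\Sigma'$ as $d\to0$. Hence the Hessian of $d^2$ on $\Sigma'$ is positive
definite on $E=\Sigma'\cap\{d\leq d_0\}$, for a small regular value $d_0$. The
function $d\colon E\to(0,d_0]$ is proper and all its critical points are
nondegenerate minima. The ascending gradient lines from a minimum fill out a
compact disk, which is a component of $E$ and has its boundary in the compact
curve $\{d=d_0\}$. So there are only finitely many minima, and after decreasing
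$d_0$ there are none. Then $E$ is a finite, possibly empty, union of half-open
annuli, along each of which $d\to0$.

By minimality, $\Delta(d^2/2)=2+O(d^2)$ on $E$. Therefore
$$\Delta\log d=\frac{\Delta(d^2/2)-2|\nabla d|^2}{d^2}\geq-C ,$$
and $\log d+Cd^2$ is subharmonic if $d_0$ is small. Each annulus is conformally
$\{\rho<|\zeta|\leq1\}$ for some $\rho\geq0$, and this subharmonic function tends
to $-\infty$ as $|\zeta|\to\rho$. By the maximum principle, $\rho=0$. The
immersion $u$ is conformal, harmonic and of finite area, so by (c) it extends
smoothly across the puncture.

Filling in all these punctures, we obtain a closed surface and a weakly conformal
harmonic map on it, whose image is the closure of $L-S$. The added points are
mapped to $S$. Hence the restriction to a component which contains a preimage of
$p$ is a simple closed minimal surface.
\end{proof}

\section{Closed minimal surfaces avoid $p$ for almost every $t$.}\label{sec:gen}

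By Teichm\"uller theory~\cite{ee}, countably many smooth finite-dimensional
families of metrics represent, up to diffeomorphism, all conformal structures on
closed surfaces, orientable or not. Pull these families back by two-parameter
families of diffeomorphisms which move a base point over a coordinate disk. We
obtain countably many triples $(\Sigma,z_0,\{m_\tau\}_{\tau\in\R^d})$, with
$m_\tau$ smooth in $\tau$, such that every closed connected conformal surface
with a marked point is equivalent to some $(\Sigma,m_\tau,z_0)$.

Fix one triple and an elementary profile $w$, and embed $\Wb$ smoothly in some
$\R^N$. Let $\mathcal H$ be the separable Hilbert manifold of maps
$u\colon\Sigma\to\Wb$ of Sobolev class $H^4$ with $u(z_0)=p$. Such maps are of
class $C^2$. Define
$$\Phi\colon Q\times\R^d\times\mathcal H\to
H^2(\Sigma,\R^N)\times H^2(\mathrm{Sym}^2T^*\Sigma)$$
as follows. The first component of $\Phi(t,\tau,u)$ is the tension field of
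$u\colon(\Sigma,m_\tau)\to(\Wb,g(t,w))$. The second is the $m_\tau$-trace-free
part of $u^*g(t,w)$. The zeros of $\Phi$ correspond to the weakly conformal
harmonic maps with $u(z_0)=p$, and these maps are smooth.

If we freeze all coordinates of $t$ except $t_i$, and let $t_i$ range over $\R$,
then $\Phi$ is a smooth function of $(t_i,\tau,u)$. Let $D_i\Phi$ be its
differential, and let $D_0\Phi$ be the differential in $(\tau,u)$ alone. Both
$\Phi$ and these differentials are continuous on $Q\times\R^d\times\mathcal H$.
The linearized tension field is elliptic, so at a zero of $\Phi$ the
differentials have finite-dimensional kernel and closed range.

\begin{definition}{\rm
A zero of $\Phi$ is {\bf $i$-obstructed} if every vector in the kernel of
$D_i\Phi$ at this zero has vanishing $t_i$-component. The set of $i$-obstructed
zeros is denoted by $Z_i$.}
\end{definition}

The next lemma uses Sard's theorem one line at a time, as in the theory of
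prevalence~\cite{hsy}. It does not require the zero set of $\Phi$ to be a
manifold.

\begin{lemma}\label{lem:null}
The projection of $Z_i$ to $Q$ has measure zero.
\end{lemma}

\begin{proof}
The dimensions of $\ker D_i\Phi$ and $\ker D_0\Phi$ are upper semicontinuous on
$\Phi^{-1}(0)$, and $Z_i$ is the set where they agree. So $Z_i$ is a Borel subset
of a Polish space. Its projection is analytic, and hence
measurable~\cite[Theorem 21.10]{ke}. By Fubini's theorem, it suffices to freeze
the other coordinates of $t$ and to show that the values of $t_i$ on $Z_i$ form a
null set.

Let $Z_{i,l}$ be the part of $Z_i$ where $\dim\ker D_i\Phi=l$, and let
$x\in Z_{i,l}$. Let $\Pi$ be the orthogonal projection onto the range of
$D_i\Phi(x)$. Near $x$, the map $\Pi\circ\Phi$ is a submersion to this range, and
its zero set is a smooth $l$-dimensional manifold $Y$. Every $x'\in Z_{i,l}$ near
$x$ lies in $Y$ and satisfies $\ker D_i\Phi(x')\subset T_{x'}Y$. The two spaces
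have the same dimension, so they are equal. Since $x'$ is $i$-obstructed, it is a
critical point of the function $t_i$ on $Y$. By Sard's theorem, the values of
$t_i$ on a neighborhood of $x$ in $Z_{i,l}$ form a null set. Countably many such
neighborhoods cover $Z_i=\bigcup_lZ_{i,l}$.
\end{proof}

\begin{lemma}\label{lem:obs}
If $(t,\tau,u)$ is a zero of $\Phi$ and $u$ is a simple closed minimal surface,
then $(t,\tau,u)\in Z_i$ for some $i$.
\end{lemma}

\begin{proof}
Write $g=g(t,w)$, $m=m_\tau$ and $u^*g=\lambda m$. We first recall why the Jacobi
operator extends across the branch points; compare~\cite{em}. In a local complex
coordinate $\zeta$, the harmonic map equation says that $u_\zeta$ is holomorphic
for the Koszul-Malgrange structure on $u^*T\Wb\otimes\mathbb C$. So its zeros are
isolated, and near a zero $u_\zeta=\zeta^b\xi$, with $\xi$ smooth, nowhere zero
and isotropic. The real and imaginary parts of $\xi$ span a smooth extension of
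the tangent plane. Thus the normal bundle is a smooth bundle over all of
$\Sigma$, of rank $n-2\geq1$.

On sections of this bundle let $J=\Delta_m^\perp+B$, where, for an
$m$-orthonormal basis $e_1,e_2$,
$$\langle BY,Y'\rangle=\sum_{a=1}^2
\left\langle(\nabla_{e_a}Y)^\top,(\nabla_{e_a}Y')^\top\right\rangle
+\left\langle R(Y,du(e_a))du(e_a),Y'\right\rangle .$$
The endomorphism $B$ is smooth and symmetric, so $J$ is a self-adjoint elliptic
operator on $\Sigma$. Away from the branch points, $\lambda^{-1}J$ is the Jacobi
operator, that is, the linearization of the mean curvature vector
$H=\operatorname{tr}A$.

We claim that there is a nonzero normal section $G\in L^2$ such that
\begin{equation}\label{green}
\int_\Sigma\langle G,JY\rangle\,dA_m=0\quad
\text{for all normal sections $Y\in H^2$ with $Y(z_0)=0$.}
\end{equation}
If $J$ has a kernel, take $G$ in it. Otherwise $J\colon H^2\to L^2$ is an
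isomorphism. Choose a nonzero normal vector $\nu$ at $z_0$, and let $G$ represent
the nonzero bounded functional $F\mapsto\langle(J^{-1}F)(z_0),\nu\rangle$ on
$L^2$. This proves the claim. On the connected surface $\Sigma-\{z_0\}$, $G$ is a
smooth solution of $JG=0$. By (b), its zero set has empty interior. Define
$$I(h)=\int_\Sigma\langle G,\nabla h\rangle\,\lambda\,dA_m,
\qquad h\in C_c^\infty(O).$$

Suppose that our zero is not $i$-obstructed. Then $\ker D_i\Phi$ contains a
vector $(1,\dot\tau,V)$, where $V(z_0)=0$ by the definition of $\mathcal H$. Take
a smooth curve $(t_i+\sigma,\tau+\sigma\dot\tau,u_\sigma)$ with this velocity.
Along it, $\Phi=O(\sigma^2)$ in $H^2$, and hence uniformly on $\Sigma$. Consider
a compact set free of branch points. There the mean curvature of $u_\sigma$ for
the metric $e^{2\sigma h_i}g$ is a bounded multiple of the normal part of the
tension field, plus an error bounded by a multiple of the second component of
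$\Phi$. So it is $O(\sigma^2)$ as well. Changing $g$ to $e^{2\psi}g$ changes $H$
to $e^{-2\psi}(H-2(\nabla\psi)^\perp)$. Differentiating at $\sigma=0$, where
$H=0$, we find
$$JV^\perp=2\lambda\,(\nabla h_i)^\perp .$$
By continuity, this holds at the branch points too. Then (\ref{green}) gives
$I(h_i)=0$.

The functional $I$ is linear and continuous in the $C^1$-norm. So, if the lemma
fails, then $I(h)=0$ for all $h\in C_c^\infty(O)$. Now $u(\Sigma)$ is not
contained in $\{r\leq1\}$, because $\int_\Sigma\Div_\Sigma X=0$, while
$\Div_TX>0$ on this ball by Lemma~\ref{lem:metric}. As $u$ is simple, the
nonempty open set $u^{-1}(O)$ contains a point $z$ with $G(z)\neq0$, $du_z$
injective and $u^{-1}(u(z))=\{z\}$. Since $\Sigma$ is compact, $u(z)$ has a
neighborhood $U\subset O$ such that $u$ embeds $u^{-1}(U)$ as a closed
submanifold of $U$. Let $\beta\geq0$ be a smooth function with compact support in
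$u^{-1}(U)$ and $\beta(z)>0$. Using a tubular neighborhood, choose
$h\in C_c^\infty(U)$ which vanishes on this submanifold and has
$\nabla h=\beta G$ along it. Then
$I(h)=\int\beta|G|^2\lambda\,dA_m>0$, a contradiction.
\end{proof}

There are only countably many triples, elementary profiles and indices $i$. So
Lemmas~\ref{lem:null} and~\ref{lem:obs} combine to give the following statement.

\begin{lemma}\label{lem:generic}
For almost every $t\in Q$, there is no elementary profile $w$ for which
$(\Wb,g(t,w))$ has a simple closed minimal surface through $p$.
\end{lemma}

\section{Proof of Theorem~\ref{th}.}

From now on, $t\in Q$ is a fixed parameter with the property in
Lemma~\ref{lem:generic}. We show first that a sufficiently thin obstacle at $p$
stops all surfaces of a given area and genus, whatever is later built inside it.

\begin{lemma}\label{lem:stop}
Let $w$ be an elementary profile and let $\Lambda,\gamma>0$. The following holds
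for all sufficiently small $\eta>0$. If $v$ is an $\eta$-extension of $w$ and
$f\colon M\to(W,g(t,v))$ is a proper minimal immersion of an open surface with
$\Lambda(f)\leq\Lambda$, then $\gen(M(\eta))>\gamma$.
\end{lemma}

\begin{proof}
Otherwise there are sequences $\eta_k\to0$, $v_k$ and $f_k$ as at the beginning
of Section~\ref{sec:lim}. By Lemma~\ref{lem:limit}, $(\Wb,g(t,w))$ has a simple
closed minimal surface through $p$. This contradicts the choice of $t$.
\end{proof}

It remains to nest infinitely many obstacles. Choose $D>0$ such that, for every
$s<\min\{\frac12,r(o)\}$, each point of $W(s)$ can be joined to $o$ within $W(s)$
by a path of $g_0$-length less than $D$. We define elementary profiles $w_j$
inductively, starting from $w_1=1$. Given $w_j$, we make four choices, in this
order.

\begin{enumerate}
\item Let $R_j=j+D\max_{\Wb}e^{\phi_t}(w_j+1)^2$ and
$\gamma_j=\max\{j,\Gamma(R_j)\}$.
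\item Choose a positive $\eta_j<\min\{\frac12,r(o)\}$ for which the conclusion of
Lemma~\ref{lem:stop} holds with $w=w_j$, $\Lambda=j$ and $\gamma=\gamma_j$.
\item Choose a positive rational number
$\ve_j\leq2^{-j}\min\{\kappa,\eta_1,\ldots,\eta_j\}$.
\item Choose a positive rational number $\de_j$ so small that
$$\int_0^1\ve_j^2\,y_{\de_j}^2\,dr\geq j,\qquad
\int_{\{r<1\}}\ve_j^{2n}\,y_{\de_j}^{2n}\,dV_{g_0}\geq j .$$
This is possible because, as $\de\to0$, the functions $y_\de^2$ and $y_\de^{2n}$
increase to $r^{-1}$ and $r^{-n}$, whose respective integrals diverge.
\end{enumerate}
Then set $w_{j+1}=w_j+\ve_jy_{\de_j}$. Finally, let
$$v=1+\sum_{j=1}^\infty\ve_j\,y_{\de_j},\qquad g=g(t,v).$$
By the third choice, $v$ is a profile, and it is an $\eta_j$-extension of $w_j$
for every $j$.

The metric $g$ is smooth on $W$ and conformal to $g_0$. On $\{r\leq1\}$ it equals
$v^4g_0$, where $v$ is a function of $r$ with $v\geq\ve_jy_{\de_j}$ for all $j$.
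By the fourth choice, $g$ has infinite volume and $\int_0^1v^2\,dr=\infty$. Along
a divergent path $r$ tends to $0$, so such a path has infinite length. Hence $g$
is complete. Item 3 of the theorem is part of Lemma~\ref{lem:metric}.

Let $f\colon M\to(W,g)$ be a proper minimal immersion of an open surface. For
every $j\geq\Lambda(f)$, the second choice gives
$$\gen(M(\eta_j))>\gamma_j\geq j .$$
So $M$ has infinite genus, which is item 1. By (\ref{ext}), $v\leq w_j+1$ on
$W(\eta_j)$. By the first choice, $W(\eta_j)$ is then contained in the geodesic
ball of center $o$ and radius $R_j$. Since $\gamma_j\geq\Gamma(R_j)$ and
$R_j\to\infty$, item 2 follows.

For the last assertion, take $(\Wb,g_0)$ to be the round three-sphere. Identify
$W$ conformally with Euclidean $\R^3$ by stereographic projection from $p$, and
multiply $g$ by a small constant so that $\Scal_g\geq1$. Theorem~\ref{th} is
proved.

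\begin{remark}{\rm
The domains of~\cite{mm} also exclude annular ends with compact boundary. Our
metrics do not. When $g_0$ is round, $g$ is rotationally symmetric on
$\{0<r\leq1\}$, and so it contains proper totally geodesic annuli with compact
boundary. If $v$ is taken rotationally symmetric everywhere, then the unperturbed
metric $g(0,v)$ even contains a proper totally geodesic plane through every
point. Thus the obstruction is global: the perturbation on $O$, which can be made
arbitrarily small, prevents the ends from closing up. Note also that $rv^2\to0$
as $r\to0$, so the cross sections of the end shrink to zero although the volume
is infinite. We do not know whether an example on $\R^3$ can have bounded
geometry, and we do not claim that our examples are free of closed minimal
surfaces.}
\end{remark}

Our arguments use properness to obtain area bounds. We expect that, for embedded
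planes, this hypothesis can be removed.

\begin{conjecture}
If $(\Wb,g_0)$ is the round three-sphere and $\kappa$ is sufficiently small, then
the metric $g$ constructed above admits no complete embedded minimal plane, proper
or not.
\end{conjecture}

\end{document}
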